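\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Spectra of frequently hypercyclic operators]{The spectra of frequently hypercyclic and disjoint frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
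\keywords{Frequent hypercyclicity, Disjoint hypercyclicity, Spectrum, Chaos, Nuclear perturbation}
\subjclass{47A16, 47A10, 47A55}

\begin{document}

\begin{abstract}
We prove that a non-empty compact subset of the plane is the spectrum of a frequently hypercyclic operator on $\ell^p(\N)$, $1<p<\infty$, if and only if each of its non-empty clopen subsets meets the unit circle in an infinite set. This solves a problem of Shkarin. The same condition characterizes the spectra for upper frequent and reiterative hypercyclicity and for the disjoint versions of the three notions. We also prove that every chaotic operator on a Banach space has arbitrarily small nuclear perturbations $S$ such that $S,S^2,\dots,S^N$ are disjoint frequently hypercyclic for all $N$. Hence every Banach space that supports a chaotic operator supports a frequently hypercyclic one. Finally, we determine the Hilbert space operators that have a frequently hypercyclic compact perturbation.
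\end{abstract}

\maketitle

\section{Introduction}

This paper determines the possible spectra of frequently hypercyclic operators and of the members of disjoint frequently hypercyclic families. Frequent hypercyclicity is due to Bayart and Grivaux \cite{BaGr}, and disjointness to Bernal \cite{Ber} and to B\`es and Peris \cite{BePe}. Martin, Menet and Puig \cite{MMP} combined the two notions. They characterized disjoint frequent, upper frequent and reiterative hypercyclicity for a class of pseudo-shifts, and showed that these properties differ already for weighted shifts on $\ell^p(\N)$. We are concerned with two problems that lie behind such results: what these properties require of a general operator, and which spaces can carry them. The books \cite{BaMa} and \cite{GrPe} contain the background that we use.

For hypercyclicity the spectral problem is settled. Using work of Herrero \cite{He91} and of Herrero and Wang \cite{HeWa}, Shkarin \cite{Sh09} observed that a non-empty compact set is the spectrum of a hypercyclic operator on $\ell^2(\N)$ exactly when all its components meet the unit circle $\T$. In the same paper he proved that the spectrum of an upper frequently hypercyclic operator has no isolated point, and he asked which compact sets are spectra of frequently, or upper frequently, hypercyclic operators on $\ell^2(\N)$ \cite[Question 4]{Sh09}. Beise \cite{Bei} excluded, under additional hypotheses, the spectra that lie in the closed unit disc and meet $\T$ in a finite set. Cardeccia and Muro \cite{CaMu} extended Shkarin's theorem on isolated points to reiteratively hypercyclic operators. The answer to Shkarin's question is the following class of sets.

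\begin{definition}
Let $\Lambda\subset\T$. A non-empty compact set $\Sigma\subset\C$ is \emph{$\Lambda$-admissible} if every non-empty relatively clopen subset of $\Sigma$ contains infinitely many points of $\Lambda$. It is \emph{admissible} if it is $\T$-admissible or, equivalently, if every component of $\Sigma$ contains an accumulation point of $\Sigma\cap\T$.
\end{definition}

As for spaces, there are separable infinite dimensional Banach spaces without chaotic operators \cite{BMP} and without frequently hypercyclic operators \cite{Sh09}. De la Rosa, Frerick, Grivaux and Peris \cite{DFGP} asked for a description of the spaces that support each kind of operator. They obtained both kinds on complex spaces with an unconditional Schauder decomposition, as nuclear perturbations of diagonal operators. Menet \cite{Me} then showed that a chaotic operator need not be upper frequently hypercyclic, so that there is no formal implication between the two existence problems. Bayart, Grivaux, Matheron and Menet \cite{BGMM} proved that disjoint frequently hypercyclic families can always be extended on a space that supports a hereditarily frequently hypercyclic operator.

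In Section 2, we prove a criterion for hereditary and disjoint frequent hypercyclicity in terms of Jordan chains (Theorem~\ref{criterion}). In contrast with the criteria based on perfectly spanning eigenvectors, it needs only countably many unimodular eigenvalues.

In Section 3, we produce such chains by nuclear perturbations. It follows that every chaotic operator on a real or complex Banach space has arbitrarily small nuclear perturbations that are chaotic, are hereditarily frequently hypercyclic and have disjoint frequently hypercyclic powers (Theorem~\ref{chaotic}). No assumption is made on the geometry of the space. We also describe the complex spaces that support a chaotic operator by a condition that involves no dynamics (Theorem~\ref{spaces}).

In Section 4, we prove the main result: the spectra of frequently, upper frequently and reiteratively hypercyclic operators are exactly the admissible sets, and the same is true for disjoint families (Theorem~\ref{main} and Corollary~\ref{tuples}). We then characterize the Hilbert space operators with a frequently hypercyclic compact perturbation (Theorem~\ref{hilbert}).

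In Section 5, we obtain a frequently hypercyclic operator whose spectrum meets $\T$ in a countable set. We also show that a real Banach space with an unconditional basis may support no frequently hypercyclic operator, which answers another question of \cite{DFGP}. Section 6 lists what we have not been able to decide.

We now fix the terminology. Throughout, $X$ is a non-zero separable Banach space, complex unless stated otherwise, and $\LL(X)$ is the algebra of bounded operators on $X$. We write $\N=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$. As in \cite{MMP}, $\A_{ld}\subset\A_{ud}\subset\A_{uBd}$ are the families of subsets of $\N$ of positive lower density, upper density and upper Banach density. If $\A$ is one of them, the operators $T_1,\dots,T_N$ are \emph{disjoint $\A$-hypercyclic} if some $x\in X$ satisfies
\[
\{n:(T_1^nx,\dots,T_N^nx)\in V\}\in\A
\]
for every non-empty open $V\subset X^N$. The three families give disjoint \emph{frequent}, \emph{upper frequent} and \emph{reiterative} hypercyclicity, and the word disjoint is dropped when $N=1$. An operator is \emph{chaotic} if it is hypercyclic and its periodic points are dense. On a complex space the periodic points form the span of the eigenvectors associated with roots of unity.

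A sequence is \emph{total} if its span is dense. For $y\in X$ and $\varphi\in X^*$, the operator $x\mapsto\varphi(x)y$ is denoted by $y\otimes\varphi$, and $\nu(K)$ is the nuclear norm of $K$. An operator is \emph{upper semi-Fredholm} if it has closed range and finite dimensional kernel. The \emph{Weyl spectrum} $\sigma_w(T)$ is the set of all $\lambda$ such that $T-\lambda$ is not Fredholm of index $0$. Both notions are invariant under compact perturbations. Finally, if $T$ is hypercyclic on a real or complex space, then $P(T)$ has dense range for every non-zero polynomial $P$ (see \cite[Chapter 2]{GrPe}). In particular,
\begin{equation}\label{weyl}
\sigma(T)=\sigma_w(T)\quad\text{if $T$ is hypercyclic.}
\end{equation}

\section{Disjoint frequent hypercyclicity and Jordan chains}

The operators that we construct have the following property.

\begin{definition}
An operator $T$ on a real or complex space $X$ has \emph{property} (HD) if, for every $N\ge1$, every sequence $(A_l)_{l\ge1}$ in $\A_{ld}$ and every sequence $(V_l)_{l\ge1}$ of non-empty open subsets of $X^N$, there is a dense set of vectors $x\in X$ such that
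\[
\{n\in A_l:(T^nx,T^{2n}x,\dots,T^{Nn}x)\in V_l\}\in\A_{ld}\qquad\text{for all } l\ge1.
\]
\end{definition}

The case $N=1$ gives hereditary frequent hypercyclicity in the sense of \cite{BGMM}. Taking $A_l=\N$ and a base $(V_l)$ shows that $T,T^2,\dots,T^N$ are disjoint frequently hypercyclic for every $N$.

Let $a\ge0$, and let $e$ be an eigenvector of $T$ with eigenvalue $\lambda$. We say that $e$ \emph{starts a Jordan chain of class $a$} if there are $C>0$ and $(v_k)_{k\ge0}\subset X$ such that
\[
v_0=e,\qquad (T-\lambda)v_k=v_{k-1}\quad\text{and}\quad\|v_k\|\le C^{k}(k!)^a\quad\text{for all }k\ge1.
\]

\begin{theorem}[Jordan Chain Criterion]\label{criterion}
Let $T\in\LL(X)$ and $a\ge0$. If the eigenvectors of $T$ that have a unimodular eigenvalue and start a Jordan chain of class $a$ span a dense subspace of $X$, then $T$ has property \textup{(HD)}.
\end{theorem}

Jordan chains at unimodular eigenvalues are a classical source of hypercyclicity (see \cite{Sal} and \cite[Chapter 2]{BaMa}), and so is translation on entire functions of slow growth \cite{ChSh}. Here a chain will give a vector whose orbit is close to $(g(n)\lambda^ne)_n$, where $g$ is an entire function of small order. We make $g$ almost constant, with prescribed values, on a lacunary sequence of intervals $[t,\theta t]$. Inside these intervals the returns come from the almost periodicity of the factors $\lambda^n$.

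The first lemma shares the intervals among the targets. It plays the role that \cite[Lemma 2.2]{MMP} plays for pseudo-shifts. A subset of $\N$ is \emph{$L$-syndetic} if it meets every interval of $L$ consecutive positive integers, and \emph{syndetic} if this holds for some $L$. It is \emph{$r$-separated} if any two of its elements differ by at least $r$.

\begin{lemma}\label{syndetic}
Let $(G_l)_{l\ge1}$ be syndetic sets and let $r\ge1$. There are pairwise disjoint syndetic sets $H_l\subset G_l$ whose union is $r$-separated.
\end{lemma}

\begin{proof}
Choose integers $L_0\ge r$ and $L_l\ge7L_{l-1}$ such that $G_l$ is $L_{l-1}$-syndetic for all $l\ge1$. Fix $m$ and put $U_{m+1}=\emptyset$. For $l=m,m-1,\dots,1$, let $H_l^m$ be a maximal subset of $G_l\setminus U_{l+1}$ such that $U_l=H_l^m\cup U_{l+1}$ is $L_{l-1}$-separated.

An interval of $L_l$ integers contains at most one point of $U_{l+1}$. It therefore contains an interval $I$ of $3L_{l-1}$ integers that misses $U_{l+1}$. The middle third of $I$ contains a point of $G_l$, and this point could be added to $H_l^m$ if $H_l^m$ missed $I$. Hence $H_l^m$ is $L_l$-syndetic.

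Along a subsequence of values of $m$, the indicator function of $H_l^m$ converges pointwise for every $l$. The limit sets $H_l$ have the required properties.
\end{proof}

For $0<\rho<1$ and $B>0$, let $\E_{\rho,B}$ be the Banach space of entire functions $g$ such that
\[
\|g\|=\sup_{w\in\C}|g(w)|e^{-B|w|^\rho}<\infty.
\]
The translation $\tau g=g(\cdot+1)$ is bounded on $\E_{\rho,B}$. We put $\gamma(t)=2^{-t^\rho/2}$, and we write $\delta_{i,j}$ for the Kronecker symbol.

\begin{lemma}\label{entire}
Let $N\ge1$ and $0<\rho<1$. There are $\theta>1$, $R>1$ and $B>0$ with the following property. If $t_1\ge1$ and $t_{j+1}\ge Rt_j$ for all $j$, then there are functions $E_{j,s}\in\E_{\rho,B}$, $j\ge1$, $s\in[N]$, such that $\|E_{j,s}\|\le6\gamma(t_j)$ and
\begin{equation}\label{keyE}
\big\|\tau^{s'n}E_{j,s}-\delta_{i,j}\delta_{s,s'}\big\|\le6\gamma(\max\{t_i,t_j\})
\end{equation}
for all $i,j\ge1$, all $s,s'\in[N]$ and all integers $n\in[t_i,\theta t_i]$.
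\end{lemma}

\begin{proof}
The polynomials
\[
\chi_m(u)=\sum_{k=m}^{2m-1}\binom{2m-1}{k}u^k(1-u)^{2m-1-k}
\]
satisfy $\chi_m(u)+\chi_m(1-u)=1$ and $|\chi_m(u)|\le(4|u|(1+|u|))^m$. Hence $|\chi_m(u)-b|\le2^{-m}$ whenever $b\in\{0,1\}$ and $|u-b|\le1/10$.

Let $L_0,\dots,L_N$ be the Lagrange polynomials of the nodes $0,\dots,N$. Choose $\eta\in(0,1/2]$ such that $|L_s(u)-\delta_{s,s'}|\le1/10$ whenever $|u-s'|\le\eta$ and $0\le s,s'\le N$. Choose $C_0>0$ such that
\[
4|L_s(u)|(1+|L_s(u)|)\le\exp\big(\tfrac12C_0|u|^{\rho/2}\big)\qquad(|u|\ge\eta,\ 0\le s\le N).
\]
Put $\theta=1+\eta/(2N)$, and take $R$ so large that
\begin{equation}\label{choiceR}
R\ge\frac{N+1}{\eta},\qquad R^{\rho/2}\ge2,\qquad 2C_0\Big(\frac{N+1}{R}\Big)^{\rho/2}\le\frac{\log2}{2}.
\end{equation}

Given $(t_j)$, write $\gamma_j=\gamma(t_j)$, $m_j=\lceil t_j^\rho\rceil\le2t_j^\rho$ and $P_{j,s}(z)=\chi_{m_j}(L_s(z/t_j))$. For $0\le s,s'\le N$ we have
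\begin{align}
|P_{j,s}(z)-\delta_{s,s'}|&\le\gamma_j^2&&\text{if }|z-s't_j|\le\eta t_j,\label{Pa}\\
|P_{j,s}(z)|&\le\exp\big(C_0(t_j|z|)^{\rho/2}\big)&&\text{if }|z|\ge\eta t_j.\label{Pb}
\end{align}
Since $t_{j+1}^\rho\ge t_j^\rho+1$, we have $\sum_{h\ge j}\gamma_h^2\le2\gamma_j^2\le1$, and so $\prod_h(1+\gamma_h^2)<3$. By \eqref{Pa} with $s'=0$, the products
\[
E_{j,s}=P_{j,s}\prod_{h>j}P_{h,0}\qquad(j\ge1,\ s\in[N])
\]
converge locally uniformly on $\C$.

We first claim that, with $C_1=2C_0\eta^{-\rho/2}+\eta^{-\rho}$,
\begin{equation}\label{global}
|E_{j,s}(z)|\le3\gamma_j^2e^{C_1|z|^\rho}\qquad(z\in\C).
\end{equation}
For $|z|\le\eta t_j$ this follows from \eqref{Pa}. Let $|z|>\eta t_j$. The factors whose index $h$ satisfies $\eta t_h\ge|z|$ contribute at most $3$. By \eqref{Pb} and $R^{\rho/2}\ge2$, the others contribute at most $\exp(2C_0\eta^{-\rho/2}|z|^\rho)$. As $1\le\gamma_j^2\exp(\eta^{-\rho}|z|^\rho)$, the claim follows.

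Next we claim that, for $s'\in[N]$,
\begin{equation}\label{local}
|E_{j,s}(z)-\delta_{i,j}\delta_{s,s'}|\le6\gamma_{\max\{i,j\}}\qquad\text{if }|z-s't_i|\le\eta t_i.
\end{equation}
Such a point $z$ satisfies $|z|\ge\eta t_h$ for $h\le i$, and $|z|\le(N+1)t_i\le\eta t_h$ for $h>i$. There are three cases.
\begin{itemize}
\item If $j>i$, then $|E_{j,s}(z)|\le3\gamma_j^2$ by \eqref{Pa}.
\item If $j=i$ and $s=s'$, each factor of index $h$ is within $\gamma_h^2$ of $1$. Thus $|E_{j,s}(z)-1|\le3\sum_{h\ge i}\gamma_h^2\le6\gamma_i^2$.
\item Otherwise there is a factor of index $i$, and its modulus is at most $\gamma_i^2$. The later factors contribute at most $3$. By \eqref{Pb} and \eqref{choiceR}, the earlier ones contribute at most
\[
\exp\big(C_0((N+1)t_i)^{\rho/2}\cdot2(t_i/R)^{\rho/2}\big)\le\gamma_i^{-1}.
\]
Thus $|E_{j,s}(z)|\le3\gamma_i$.
\end{itemize}

Finally, put $C_2=1+2(N+1)/\eta$ and $B=C_1C_2^\rho+(2/\eta)^\rho$. These constants do not depend on $(t_j)$, and \eqref{global} gives $\|E_{j,s}\|\le6\gamma_j$. Let $n\in[t_i,\theta t_i]$, so that $|s'n-s't_i|\le\eta t_i/2$. If $|w|\le\eta t_i/2$, we apply \eqref{local} to $z=s'n+w$. If $|w|>\eta t_i/2$, then $|s'n+w|\le C_2|w|$ and $1\le\gamma_i\exp((2|w|/\eta)^\rho)$, so \eqref{global} gives
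\[
|E_{j,s}(s'n+w)|+\delta_{i,j}\le(3\gamma_j^2+\delta_{i,j})\gamma_ie^{B|w|^\rho}\le4\gamma_{\max\{i,j\}}e^{B|w|^\rho}.
\]
This proves \eqref{keyE}.
\end{proof}

The next lemma carries these functions into $X$.

\begin{lemma}\label{transfer}
Let $e$ be an eigenvector of $T$ with eigenvalue $\lambda\in\T$ that starts a Jordan chain of class $a$. Let $\rho=1/(a+2)$ and $B>0$. There is a bounded operator $J:\E_{\rho,B}\to X$ such that $J1=e$ and $TJ=\lambda J\tau$.
\end{lemma}

\begin{proof}
Let $\Delta=\tau-I$ and $k\ge1$. The number $\Delta^kg(0)$ is the integral of $g^{(k)}(u_1+\dots+u_k)$ over $[0,1]^k$. Cauchy's estimate on circles of radius $k^{a+2}\ge k$ therefore gives
\[
|\Delta^kg(0)|\le k!\,k^{-(a+2)k}e^{2Bk}\|g\|\le(k!)^{-a-1}e^{2Bk}\|g\|.
\]
If $(v_k)$ is the chain, it follows that $Jg=\sum_{k\ge0}\Delta^kg(0)\lambda^kv_k$ defines a bounded operator, and $J1=e$. With $v_{-1}=0$ we have $T(\lambda^kv_k)=\lambda(\lambda^kv_k+\lambda^{k-1}v_{k-1})$. Hence
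\[
TJg=\lambda\sum_{k\ge0}\big(\Delta^kg(0)+\Delta^{k+1}g(0)\big)\lambda^kv_k=\lambda J\tau g.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Fix $N$, $(A_l)$ and $(V_l)$. Put $\rho=1/(a+2)$, and let $\theta,R,B$ be given by Lemma~\ref{entire}. Let $Y$ be the span of the eigenvectors in the statement. For each $y\in Y$ fix a decomposition $y=e_1+\dots+e_d$ into such eigenvectors. Let $\lambda_1,\dots,\lambda_d$ be their eigenvalues and $J_1,\dots,J_d$ the operators of Lemma~\ref{transfer}. For $m\in\Z$ put
\[
y(m)=\sum_k\lambda_k^me_k,\qquad J_{y,m}=\sum_k\lambda_k^mJ_k,\qquad M(y)=\sum_k\|J_k\|.
\]
Then, for $n\ge0$,
\begin{equation}\label{Jrules}
\|J_{y,m}\|\le M(y),\qquad J_{y,m}1=y(m),\qquad T^nJ_{y,m}=J_{y,m+n}\tau^n.
\end{equation}
Let $y_0\in Y$ and $\varepsilon>0$. We construct a suitable vector $x$ with $\|x-y_0\|<\varepsilon$.

\emph{The targets.} For each $l$, choose $y_{l,1},\dots,y_{l,N}\in Y$ and $\varepsilon_l>0$ such that $V_l$ contains the product of the open balls $B(y_{l,s},2\varepsilon_l)$. Only finitely many eigenvalues $\lambda$ occur in these $N$ vectors. Cut $\T$ into short arcs and sort the integers $n$ according to the arcs that contain the numbers $\lambda^n$. This partitions $\N$ into a finite number $\kappa_l$ of \emph{$l$-classes} such that
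\begin{equation}\label{classes}
\|y_{l,s}(sn-sn')-y_{l,s}\|<\varepsilon_l\qquad(s\in[N])
\end{equation}
whenever $n$ and $n'$ are in the same $l$-class.

\emph{The intervals.} Let $I_q=\N\cap[\theta^q,\theta^{q+1})$. We claim that
\[
G_l=\{q\ge1:\card(A_l\cap I_q)\ge c_l\theta^q\}
\]
is syndetic for some $c_l>0$. Let $d>0$ be smaller than the lower density of $A_l$, and choose $L\in\N$ and $c_l>0$ with $\theta^{-L}+c_l/(\theta-1)<d$. If $q>L$ and none of $q-L,\dots,q-1$ is in $G_l$, then $\card(A_l\cap[1,\theta^q))<d\theta^q$. This is impossible for large $q$, which proves the claim.

Take $r$ with $\theta^r\ge R$, and let $H_l\subset G_l$ be given by Lemma~\ref{syndetic}. Put $M_l=\sum_{s}(M(y_{l,s})+M(y_0))$. After removing finitely many points from each $H_l$, we have
\begin{equation}\label{summable}
6\sum_{l\ge1}M_l\sum_{q\in H_l}\gamma(\theta^q)<\varepsilon.
\end{equation}
For $q\in H_l$, choose a set $D_q\subset A_l\cap I_q$ that lies in one $l$-class and has at least $c_l\theta^q/\kappa_l$ elements, and choose $n_q\in D_q$.

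\emph{The vector.} Apply Lemma~\ref{entire} to the numbers $\theta^q$, $q\in\bigcup_lH_l$, and denote by $E_{q,s}$ the functions attached to $\theta^q$. Put
\[
x=y_0+\sum_{l\ge1}\sum_{q\in H_l}\sum_{s=1}^N\big(J_{y_{l,s},-sn_q}-J_{y_0,0}\big)E_{q,s}.
\]
By \eqref{summable}, the series converges absolutely and $\|x-y_0\|<\varepsilon$.

Fix $l'\ge1$, and let $q'\in H_{l'}$, $n\in D_{q'}$ and $s'\in[N]$. By \eqref{Jrules},
\[
T^{s'n}x=y_0(s'n)+\sum_{l\ge1}\sum_{q\in H_l}\sum_{s=1}^N\big(J_{y_{l,s},s'n-sn_q}-J_{y_0,s'n}\big)\tau^{s'n}E_{q,s}.
\]
If each $\tau^{s'n}E_{q,s}$ is replaced by the constant $\delta_{q,q'}\delta_{s,s'}$, the right-hand side becomes $y_{l',s'}(s'n-s'n_{q'})$. Hence \eqref{keyE} gives
\[
\|T^{s'n}x-y_{l',s'}(s'n-s'n_{q'})\|\le6\sum_{l\ge1}M_l\sum_{q\in H_l}\gamma\big(\theta^{\max\{q,q'\}}\big).
\]
This bound tends to $0$ as $q'\to\infty$, by \eqref{summable} and dominated convergence. In view of \eqref{classes}, the set
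\[
D=\{n\in A_{l'}:(T^nx,\dots,T^{Nn}x)\in V_{l'}\}
\]
contains $D_{q'}$ for all large $q'\in H_{l'}$. Suppose that $H_{l'}$ is $L$-syndetic. For every large $n$ there is $q'\in H_{l'}$ with $\theta^{q'+1}\le n<\theta^{q'+L+1}$, and then $\card(D\cap[1,n])\ge c_{l'}\kappa_{l'}^{-1}\theta^{-L-1}n$. Thus $D\in\A_{ld}$.
\end{proof}

Property (HD) can be used to extend disjoint families. The argument by similarity is due to Shkarin \cite{Sh10} for hypercyclicity, and the use of hereditary frequent hypercyclicity for this purpose comes from \cite{BGMM}.

\begin{proposition}\label{extend}
Let $X$ be real or complex and let $N\ge1$. Suppose that $T_1,\dots,T_N\in\LL(X)$ are disjoint frequently hypercyclic and that $S\in\LL(X)$ has property \textup{(HD)}. For every $\varepsilon>0$ there is an operator $T_{N+1}$ similar to $S$ such that $\nu(T_{N+1}-S)<\varepsilon$ and $T_1,\dots,T_{N+1}$ are disjoint frequently hypercyclic.
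\end{proposition}

\begin{proof}
Let $x$ be a disjoint frequently hypercyclic vector for $T_1,\dots,T_N$. Let $(U_l\times V_l)_l$ be a base of non-empty open sets of $X^N\times X$, and put $A_l=\{n:(T_1^nx,\dots,T_N^nx)\in U_l\}$. There are vectors $x'$ arbitrarily close to $x$ such that $\{n\in A_l:S^nx'\in V_l\}\in\A_{ld}$ for all $l$.

Fix $\psi\in X^*$ with $\psi(x)=1$, and put $W=I+(x'-x)\otimes\psi$ and $T_{N+1}=W^{-1}SW$. Then $T_{N+1}-S$ has rank at most $2$ and tends to $0$ as $x'\to x$. Since $T_{N+1}^nx=W^{-1}S^nx'$ and the sets $U_l\times W^{-1}V_l$ form a base, $x$ is a disjoint frequently hypercyclic vector for $T_1,\dots,T_{N+1}$.
\end{proof}

\section{Nuclear perturbations of chaotic operators}

We now create Jordan chains without destroying the totality of the eigenvectors. This is possible because the perturbation is strictly triangular with respect to the given eigenvectors.

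\begin{theorem}[Perturbation Theorem]\label{perturb}
Suppose that $T\in\LL(X)$ has a total sequence $(u_n)_{n\ge1}$ of eigenvectors whose eigenvalues $\lambda_n$ are pairwise distinct and belong to $\T\cap\sigma_w(T)$. For every $\varepsilon>0$ there is a nuclear operator $K$ with $\nu(K)<\varepsilon$ such that $S=T+K$ has a total sequence of eigenvectors with the same eigenvalues, each of which starts a Jordan chain of class $4$. In particular, $S$ has property \textup{(HD)} and $\sigma(S)=\sigma_w(T)$.
\end{theorem}

\begin{proof}
Let $F_0=\{0\}$, $F_m=\spn\{u_1,\dots,u_m\}$ and $F_\infty=\bigcup_mF_m$. We will construct
\begin{equation}\label{formK}
K=\sum_{i\ge1}y_i\otimes\varphi_i,\qquad y_i\in F_{m_i},\qquad\varphi_i|_{F_{m_i}}=0,
\end{equation}
with $m_1<m_2<\cdots$. Put $T_0=T$ and $T_i=T_{i-1}+y_i\otimes\varphi_i$. Each term of \eqref{formK} maps every $F_m$ into $F_{m-1}$. So the restrictions of $T_i$ and of $S$ to $F_m$ have the simple eigenvalues $\lambda_1,\dots,\lambda_m$, and the corresponding eigenvectors span $F_m$. Note also that $S=T_{i-1}$ on $F_{m_i}$.

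Call $n$ \emph{regular} if $T-\lambda_n$ is upper semi-Fredholm, and \emph{singular} otherwise. Choose numbers $\beta_n\ge1$ with $\sum_{n,k,j\ge1}6/(\beta_nk^2j^2)<\varepsilon$, and put
\[
c^n_{k,j}=\beta_n^k(k!)^2j^{2k}e^{-2j}\qquad(k\ge0,\ j\ge1).
\]
Then $c^n_{k-1,j}/c^n_{k,j}=1/(\beta_nk^2j^2)$. Enumerate the triples $(n,k,j)\in\N^3$ so that $n+k+j$ is non-decreasing. At step $i$ we treat the $i$-th triple $(n,k,j)$. We choose $m_i$, $y_i$, $\varphi_i$ and a vector $w^n_{k,j}\in F_\infty$, in such a way that
\begin{equation}\label{cost}
\|y_i\|\,\|\varphi_i\|\le\frac{6}{\beta_nk^2j^2}.
\end{equation}

Take $m_i\ge n$, larger than the previous ones, such that $F=F_{m_i}$ contains all the vectors $w$ chosen so far. If this is the first step that involves $n$, fix a unit eigenvector $e_n\in F_n$ of $T_{i-1}$ for $\lambda_n$. It remains an eigenvector of all the later operators and of $S$.

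\emph{Suppose that $n$ is regular.} The operator $Q=T_{i-1}-\lambda_n$ has closed range and is not Fredholm of index $0$. The subspace $Q(X)+F$ is closed, and it contains $F_\infty$ because $Q(X)$ contains the eigenvectors of $T_{i-1}$ for the eigenvalues $\lambda_m$, $m\ne n$. So the operator induced by $Q$ on $X/F$ is onto. It is not injective, since otherwise $Q$ would be Fredholm of index $0$. Hence there is $v\notin F$ with $Qv\in F$. As $F=Q(F)\oplus\C e_n$, we may assume that $Qv=\alpha e_n$ for some $\alpha\in\C$.

Put $y_i=e_n$, and choose $\varphi_i$ vanishing on $F$ such that \eqref{cost} holds and $\varphi_i(v)\ne-\alpha$. Then $(T_i-\lambda_n)v$ is a non-zero multiple of $e_n$. Since $F_\infty$ is dense, we can choose $w^n_{k,j}\in F_\infty$ with
\begin{equation}\label{regular}
\|(T_i-\lambda_n)w^n_{k,j}-e_n\|<1/j.
\end{equation}

\emph{Suppose that $n$ is singular.} We omit the superscript $n$, and we put $w_{0,j}=e_n$ and $r_{k,0}=0$. Choose finitely many functionals $\psi$ of norm $1$ such that $\max_\psi|\psi(u)|\ge\|u\|/2$ for all $u\in F$. Let $Y$ be the intersection of their kernels with the kernels of $\varphi_1,\dots,\varphi_{i-1}$. For $w\in Y$ and $u\in F$ we have $\|u\|\le2\|w+u\|$, and so
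\begin{equation}\label{mazur}
\dist(w,F)\ge\|w\|/3\qquad(w\in Y).
\end{equation}
The subspace $Y$ is closed and has finite codimension. Therefore $F_\infty\cap Y$ is dense in $Y$, and $T-\lambda_n$ is not bounded below on $Y$. We can thus choose a unit vector $w_{k,j}\in F_\infty\cap Y$ such that
\[
r_{k,j}:=c_{k,j}(T-\lambda_n)w_{k,j}\quad\text{satisfies}\quad\|r_{k,j}\|\le c_{k-1,j+1}.
\]
By \eqref{mazur} there is $\varphi_i$ vanishing on $F$ with $\varphi_i(w_{k,j})=1$ and $\|\varphi_i\|\le3$. Put
\[
y_i=\frac{c_{k-1,j}w_{k-1,j}-r_{k,j-1}}{c_{k,j}}.
\]
Both vectors in the numerator have already been defined, and they belong to $F$. Since $\|y_i\|\le2c_{k-1,j}/c_{k,j}$, condition \eqref{cost} holds.

This completes the construction. We have $\nu(K)<\varepsilon$, and $(e_n)$ is a total sequence of eigenvectors of $S$. It remains to find the chains.

Let $n$ be regular. In \eqref{regular} we may replace $T_i$ by $S$, because $w^n_{k,j}\in F_{m_{i+1}}$. The range of $S-\lambda_n$ is closed, so it contains $e_n$. It also contains $e_m$ for all $m\ne n$. Thus $S-\lambda_n$ is onto, and by the open mapping theorem $e_n$ starts a Jordan chain of class $0$.

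Let $n$ be singular, and let $i$ be the step at which $(n,k,j)$ was treated. We have $\varphi_h(w_{k,j})=0$ for $h<i$ by the choice of $Y$, and for $h>i$ because $w_{k,j}\in F_{m_h}$. So $Kw_{k,j}=y_i$, and
\[
(S-\lambda_n)(c_{k,j}w_{k,j})=r_{k,j}-r_{k,j-1}+c_{k-1,j}w_{k-1,j}.
\]
Put $v_k=\sum_{j\ge1}c_{k,j}w_{k,j}$ for $k\ge0$. Since $j^{2k}\le(2k)!\,e^j$, the series converges and
\[
\|v_k\|\le\beta_n^k(k!)^2(2k)!\le(4\beta_n)^k(k!)^4.
\]
As $r_{k,j}\to0$ when $j\to\infty$, summing over $j$ gives $(S-\lambda_n)v_k=v_{k-1}$ for $k\ge1$. The vector $v_0$ is a non-zero multiple of $e_n$, so $e_n$ starts a Jordan chain of class $4$.

The last assertion follows from Theorem~\ref{criterion} and \eqref{weyl}.
\end{proof}

For hypercyclic operators, the eigenvalues can always be taken distinct.

\begin{lemma}\label{select}
Let $T$ be hypercyclic and let $\Lambda\subset\C$. If the eigenvectors of $T$ with eigenvalues in $\Lambda$ span a dense subspace, then $T$ has a total sequence of eigenvectors with pairwise distinct eigenvalues in $\Lambda$.
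\end{lemma}

\begin{proof}
If $\Lambda_0\subset\Lambda$ is finite, the operator $\prod_{\lambda\in\Lambda_0}(T-\lambda)$ has dense range. So the eigenvectors with eigenvalues in $\Lambda\setminus\Lambda_0$ still span a dense subspace. Given a dense sequence $(x_i)$, we can therefore approximate each $x_i$ in turn, within $1/i$, by a finite sum of eigenvectors whose eigenvalues are distinct and have not been used before. These eigenvectors form the required sequence.
\end{proof}

\begin{theorem}[Perturbation of chaotic operators]\label{chaotic}
Let $T$ be a chaotic operator on a real or complex Banach space $X$, and let $\varepsilon>0$. There is a nuclear operator $K$ with $\nu(K)<\varepsilon$ such that $T+K$ is chaotic and has property \textup{(HD)}.
\end{theorem}

\begin{proof}
In the complex case, apply Lemma~\ref{select} to the set of roots of unity. By \eqref{weyl}, Theorem~\ref{perturb} then applies, and $T+K$ has dense periodic points.

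In the real case we work in the complexification $X_\C$, normed so that conjugation is an isometry, and we keep the letter $T$ for the complexified operator. Its periodic points are dense. Every non-zero complex polynomial in $T$ has dense range, since it divides a real one, and so $\sigma(T)=\sigma_w(T)$. Follow the proof of Lemma~\ref{select} with real vectors $x_i$, taking real parts of the approximating sums and excluding at each stage a finite set that contains $\pm1$ and is invariant under conjugation. This gives eigenvectors $u_n$ for distinct roots of unity $\lambda_n$ with $b_n:=\operatorname{Im}\lambda_n>0$, such that the spaces $F_m=\spn\{u_n,\bar u_n:n\le m\}$ have dense union.

We repeat the proof of Theorem~\ref{perturb} with these spaces. At step $i$ we add the real operator $y_i\otimes\varphi_i+\bar y_i\otimes\bar\varphi_i$, where $\bar\varphi(x)=\overline{\varphi(\bar x)}$, and we replace $Y$ by its intersection with its conjugate. The computations are unchanged provided that $\varphi_i(\bar v)=0$ in the regular case and $\varphi_i(\bar w)=0$ in the singular case, where $w=w_{k,j}$.

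The first condition can be met because $v$ and $\bar v$ are eigenvectors modulo $F$ for distinct eigenvalues. For the second, we also require that $\|(T-\lambda_n)w\|\le b_n/3$. Then $\|(T-\bar\lambda_n)(w+\alpha\bar w)\|\ge b_n$ for $|\alpha|\le2$, while $\|w+\alpha\bar w\|\ge1$ for $|\alpha|\ge2$. By \eqref{mazur},
\[
\dist(w,F+\C\bar w)\ge\frac{b_n}{3(\|T\|+1)}.
\]
So $\varphi_i$ can be chosen with a bound on its norm that depends only on $n$, and this is absorbed by choosing $\beta_n$ larger at the outset.

The resulting operator commutes with conjugation, so the conjugates of its chains at $\lambda_n$ are chains at $\bar\lambda_n$. It is therefore chaotic and has property (HD) on $X_\C$. Both properties pass to its restriction to $X$ through the intertwining surjection $\operatorname{Re}:X_\C\to X$.
\end{proof}

Theorem~\ref{chaotic} and Proposition~\ref{extend} give the following at once.

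\begin{corollary}\label{existence}
Let $X$ be a real or complex Banach space that supports a chaotic operator. Then $X$ supports a hereditarily frequently hypercyclic operator, and every disjoint frequently hypercyclic family on $X$ can be extended by a chaotic operator. Moreover, any chaotic operators $T_1,\dots,T_N$ on $X$ have arbitrarily small nuclear perturbations that are chaotic and disjoint frequently hypercyclic.
\end{corollary}

In the complex case, the spaces in this corollary can be recognized without reference to orbits.

\begin{theorem}[Spaces that support chaotic operators]\label{spaces}
The following assertions are equivalent:
\begin{enumerate}
\item $X$ supports a chaotic operator;
\item $X$ supports a hypercyclic operator whose eigenvectors with unimodular eigenvalues span a dense subspace;
\item $X$ supports an operator whose spectrum has no isolated point and which has a total sequence of eigenvectors with pairwise distinct unimodular eigenvalues;
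\item $X$ supports a chaotic operator with property \textup{(HD)}.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear. An operator as in (2) has the sequence required in (3) by Lemma~\ref{select}. An isolated point of its spectrum would then have a one-dimensional spectral subspace, which contradicts \eqref{weyl}. So $(2)\Rightarrow(3)$.

Let $T$ be as in (3), with eigenvectors $u_n$ and eigenvalues $\lambda_n$. We claim that $\sigma(T)=\sigma_w(T)$. If $\lambda\notin\sigma_w(T)$, then $T-\mu$ is Fredholm of index $0$ for $\mu$ near $\lambda$, and its kernel has constant dimension on a punctured neighbourhood of $\lambda$. This dimension is $0$, because $T-\mu$ has dense range when $\mu$ is none of the $\lambda_n$. Since $\sigma(T)$ has no isolated point, $\lambda\notin\sigma(T)$. By Theorem~\ref{perturb}, it now suffices to make the eigenvalues roots of unity.

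Suppose first that $\T\subset\sigma(T)$. Choose $\psi_n\in X^*$ with $\psi_n(u_m)=\delta_{n,m}$ for $m\le n$, and distinct roots of unity $\lambda_n'$ with $\sum_n|\lambda_n'-\lambda_n|\,\|u_n\|\,\|\psi_n\|<\infty$. The operator $T+\sum_n(\lambda_n'-\lambda_n)u_n\otimes\psi_n$ is triangular with respect to $(u_n)$, with diagonal $(\lambda_n')$, and its Weyl spectrum contains $\T$. So Theorem~\ref{perturb} applies to it.

Otherwise take $\omega\in\T\setminus\sigma(T)$. The vectors $u_n$ are eigenvectors of $A=i(\omega+T)(\omega-T)^{-1}$ for distinct real eigenvalues $a_n$. Choose small real numbers $\varepsilon_n$ successively, so that $h(z)=\sum_n\varepsilon_n\prod_{m<n}(z-a_m)$ is entire and the numbers $h(a_n)$ are rational and distinct modulo $1$. A non-constant entire function maps a compact set without isolated points onto a set without isolated points. By the spectral mapping theorem, $\exp(2\pi ih(A))$ therefore satisfies (3) with roots of unity as eigenvalues, and Theorem~\ref{perturb} applies to it by the claim.
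\end{proof}

\section{Characterization of the spectra}

We begin with the obstruction. Counting the zeros of an entire function of exponential type zero is Shkarin's idea \cite{Sh09}. The passage to the bidual is used in \cite{CaMu}, and invariant measures are built from return sets in \cite{GrMa}. To treat a spectrum that is arbitrary off $\T$, we pass to stationary two-sided orbits. These grow subexponentially, and so they only detect $\sigma(T)\cap\T$.

\begin{theorem}\label{finite}
Let $T\in\LL(X)$ be such that $\sigma(T)\cap\T=\{\lambda_1,\dots,\lambda_d\}$ is finite, possibly empty, and let $P(z)=\prod_{j=1}^d(z-\lambda_j)$. Every $y\in X$ with $P(T)y\ne0$ has a neighbourhood $U$ such that $\{n:T^nx\in U\}$ has upper Banach density $0$ for all $x\in X$.
\end{theorem}

\begin{proof}
Write $P(z)=\sum_kp_kz^k$. Choose $f\in X^*$ with $|f(P(T)y)|>1$ and $M>\|y\|$, and put
\[
U=\{u\in X:\|u\|<M,\ |f(P(T)u)|>1\}.
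\]
Suppose that $A=\{n\in\N:T^nx\in U\}$ belongs to $\A_{uBd}$ for some $x$.

\emph{An invariant measure.} Let $\widehat\C$ be the Riemann sphere, and let $\tau$ now denote the left shift on the compact metrizable space $(\{0,1\}\times\widehat\C)^\Z$. We write the points of this space as $\omega=(a_n,\xi_n)_{n\in\Z}$. Let $\omega^0$ have the coordinates $(\mathbf 1_A(n),f(T^nx))$ for $n\ge1$ and $(0,0)$ for $n\le0$. Let $\Omega$ be the set of cluster points of $(\tau^m\omega^0)_{m\ge1}$.

Average the Dirac masses at the points $\tau^m\omega^0$ over longer and longer intervals on which the density of $A$ is bounded below. A weak$^*$ cluster point of these averages is a $\tau$-invariant probability measure $\mu$ on $\Omega$ with $\mu(\{a_0=1\})>0$. By ergodic decomposition we may assume that $\mu$ is ergodic. Let $\Omega_0$ be the set of all $\omega\in\Omega$ such that both $\frac1n\sum_{k=1}^na_k$ and $\frac1n\sum_{k=1}^na_{-k}$ have positive limits. This is an invariant Borel set, and $\mu(\Omega_0)=1$ by Birkhoff's theorem.

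\emph{Two-sided orbits.} Fix $\omega\in\Omega_0$. By the definition of $\Omega_0$, the number $g(n)=\min\{k\ge0:a_{n-k}=1\}$ is finite for all $n\in\Z$, and $g(n)=o(|n|)$. Choose $m_i\to\infty$ with $\tau^{m_i}\omega^0\to\omega$. For fixed $n$ and large $i$ we have $m_i+n-g(n)\in A$, and so $\|T^{m_i+n}x\|\le M\kappa^{g(n)}$, where $\kappa=\max\{1,\|T\|\}$. Let $x_n\in X^{**}$ be the weak$^*$ limit of $(T^{m_i+n}x)_i$ along a fixed free ultrafilter. Then
\begin{equation}\label{orbit}
T^{**}x_n=x_{n+1},\qquad\xi_n=x_n(f),\qquad\|x_n\|\le M\kappa^{g(n)}\qquad(n\in\Z).
\end{equation}
Moreover, the definition of $U$ shows that
\begin{equation}\label{nonzero}
\Big|\sum_kp_k\xi_k\Big|\ge1\qquad\text{if }a_0=1.
\end{equation}

\emph{Entire functions.} By \eqref{orbit}, the Carleman transform
\[
u(\zeta)=\sum_{n\ge0}\zeta^{-n-1}x_n\quad(|\zeta|>1),\qquad u(\zeta)=-\sum_{n<0}\zeta^{-n-1}x_n\quad(|\zeta|<1)
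\]
is holomorphic on $\C\setminus\T$ and satisfies $(\zeta-T^{**})u(\zeta)=x_0$. It thus coincides with $(\zeta-T^{**})^{-1}x_0$ outside $\T\cup\sigma(T)$. So $\Phi_\omega(\zeta)=u(\zeta)(f)$, which depends only on $\omega$, extends holomorphically to $\C\setminus\{\lambda_1,\dots,\lambda_d\}$. For small $r>0$ put
\[
h_j^\omega(z)=\frac1{2\pi i}\int_{|\zeta-\lambda_j|=r}e^{z\operatorname{Log}(\zeta/\lambda_j)}\Phi_\omega(\zeta)\,d\zeta\qquad(z\in\C).
\]
This entire function does not depend on $r$ and is $O(e^{2r|z|})$. Hence it has exponential type zero. The two expansions of $\Phi_\omega$ and Cauchy's theorem give, for all $n\in\Z$,
\begin{equation}\label{expansion}
\xi_n=\frac1{2\pi i}\Big(\int_{|\zeta|=2}-\int_{|\zeta|=1/2}\Big)\zeta^n\Phi_\omega(\zeta)\,d\zeta=\sum_{j=1}^d\lambda_j^nh_j^\omega(n).
\end{equation}
They also give $\Phi_{\tau\omega}(\zeta)=\zeta\Phi_\omega(\zeta)-\xi_0$, and therefore
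\begin{equation}\label{equivariant}
h_j^{\tau\omega}(z)=\lambda_jh_j^\omega(z+1).
\end{equation}
The map $(\omega,\zeta)\mapsto\Phi_\omega(\zeta)$ is Borel on $\Omega_0\times(\C\setminus\T)$, and the circle $|\zeta-\lambda_j|=r$ meets $\T$ in only two points. So $\omega\mapsto h_j^\omega(z)$ is Borel for every $z$.

\emph{Counting zeros.} For $j\in[d]$ and $k\in\N$, consider the Borel set
\[
Z_{j,k}=\Big\{\omega\in\Omega_0:h_j^\omega\not\equiv0\text{ and }\min_{|z|\le k}|h_j^\omega(z)|=0\Big\}.
\]
Suppose that $\mu(Z_{j,k})>0$. By Birkhoff's theorem, there is $\omega\in Z_{j,k}$ such that $\tau^n\omega\in Z_{j,k}$ for all $n$ in a subset of $\N$ of positive density. By \eqref{equivariant}, $h_j^\omega$ has a zero within distance $k$ of each such $n$. It therefore has at least $ct$ zeros in $\{|z|\le t\}$, for some $c>0$ and all large $t$. But Jensen's formula shows that a non-zero function of exponential type zero has only $o(t)$ zeros there. So all the sets $Z_{j,k}$ are null.

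Thus, for almost every $\omega$, each $h_j^\omega$ vanishes either identically or nowhere. In both cases it is constant, by Hadamard's factorization theorem. Now \eqref{expansion} gives
\[
\sum_kp_k\xi_k=\sum_{j=1}^dP(\lambda_j)h_j^\omega(0)=0
\]
almost everywhere. This contradicts \eqref{nonzero}, since $\mu(\{a_0=1\})>0$.
\end{proof}

\begin{corollary}\label{necessary}
The spectrum of a reiteratively hypercyclic operator is admissible.
\end{corollary}

\begin{proof}
Let $T$ be reiteratively hypercyclic and let $\Sigma_0$ be a non-empty clopen subset of $\sigma(T)$. Let $T_0$ be the restriction of $T$ to the range of the associated Riesz projection. Then $\sigma(T_0)=\Sigma_0$, and $T_0$ is reiteratively hypercyclic because the projection commutes with $T$. If $\Sigma_0\cap\T$ were finite, Theorem~\ref{finite} would give $P(T_0)=0$ for a non-zero polynomial $P$. This is impossible, as $P(T_0)$ has dense range.
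\end{proof}

For the converse we need an operator with a given spectrum to which Theorem~\ref{perturb} applies.

\begin{proposition}\label{model}
Let $1<p<\infty$, let $\Lambda\subset\T$ and let $\Sigma$ be $\Lambda$-admissible. There is an operator $S$ on $\ell^p(\N)$ with $\sigma(S)=\Sigma$ that has property \textup{(HD)} and a total sequence of eigenvectors with eigenvalues in $\Lambda$.
\end{proposition}

\begin{proof}
Let $O_m=\{z:\dist(z,\Sigma)<1/m\}$. Let $\mathcal H_m$ be the dual of the Bergman space $A^2(O_m)$, and let $M_m\in\LL(\mathcal H_m)$ be the Banach space adjoint of multiplication by $z$. For $\lambda\in O_m$, the evaluation $k_\lambda$ at $\lambda$ is an eigenvector of $M_m$ with eigenvalue $\lambda$. We have $\sup_m\|M_m\|<\infty$ and
\begin{equation}\label{resolvent}
\|(M_m-\zeta)^{-1}\|\le1/\dist(\zeta,O_m)\qquad(\zeta\notin\overline{O_m}).
\end{equation}
Each component of $O_m$ meets $\Sigma$ in a non-empty clopen subset of $\Sigma$, so it contains an accumulation point of $\Lambda\cap\Sigma$. By the identity theorem, the vectors $k_\lambda$, $\lambda\in\Lambda\cap\Sigma$, span a dense subspace of the Hilbert space $\mathcal H_m$, even after finitely many of them are removed.

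Let $(\mu_i)$ be dense in $\Sigma$. By approximating the vectors $k_{\mu_i}$, we can choose successively pairwise disjoint finite sets $\Lambda_m\subset\Lambda\cap\Sigma$ such that $X_m=\spn\{k_\lambda:\lambda\in\Lambda_m\}\subset\mathcal H_m$ contains unit vectors $z_{m,i}$ with
\[
\|(M_m-\mu_i)z_{m,i}\|<1/m\qquad(i\le m).
\]
Let $T=\bigoplus_mM_m|_{X_m}$, acting on the $\ell^p$-sum of the finite dimensional Hilbert spaces $X_m$. By a theorem of Pe\l czy\'nski \cite{Pe}, this sum is isomorphic to $\ell^p(\N)$.

If $\zeta\notin\Sigma$, all the blocks of $T-\zeta$ are invertible, and \eqref{resolvent} bounds the inverses uniformly for large $m$. So $\sigma(T)\subset\Sigma$. On the other hand, $(T-\mu_i)z_{m,i}\to0$ as $m\to\infty$, while $(z_{m,i})_m$ has no convergent subsequence. So $T-\mu_i$ is not Fredholm. As $\sigma_w(T)$ is closed, it follows that $\sigma_w(T)=\Sigma$. By construction, $T$ has a total sequence of eigenvectors with pairwise distinct eigenvalues in $\Lambda\cap\Sigma$. We conclude by Theorem~\ref{perturb}.
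\end{proof}

\begin{theorem}[Characterization of the spectra]\label{main}
Let $\Sigma\subset\C$ be non-empty and compact, and let $1<p<\infty$. The following assertions are equivalent:
\begin{enumerate}
\item $\Sigma$ is admissible;
\item $\Sigma$ is the spectrum of an operator $T$ on $\ell^p(\N)$ such that $T,T^2,\dots,T^N$ are disjoint frequently hypercyclic for every $N\ge1$;
\item $\Sigma$ is the spectrum of a frequently hypercyclic operator on $\ell^p(\N)$;
\item $\Sigma$ is the spectrum of an upper frequently hypercyclic operator on $\ell^p(\N)$;
\item $\Sigma$ is the spectrum of a reiteratively hypercyclic operator on some complex Banach space.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{model} gives $(1)\Rightarrow(2)$, the implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ are clear, and Corollary~\ref{necessary} gives $(5)\Rightarrow(1)$.
\end{proof}

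The three disjoint notions are separated by the examples of \cite{MMP}. However, spectra do not distinguish them, and disjointness imposes no relation between the spectra of the members of a family.

\begin{corollary}\label{tuples}
Let $\A=\A_{ld}$, $\A_{ud}$ or $\A_{uBd}$, and let $1<p<\infty$. Non-empty compact sets $\Sigma_1,\dots,\Sigma_N$ are the spectra of disjoint $\A$-hypercyclic operators $T_1,\dots,T_N$ on $\ell^p(\N)$ if and only if each of them is admissible.
\end{corollary}

\begin{proof}
The condition is necessary by Corollary~\ref{necessary}. It is sufficient by Propositions~\ref{model} and~\ref{extend} and induction on $N$.
\end{proof}

On Hilbert space, Theorem~\ref{perturb} gives more when it is combined with two results of approximation theory. The first is due to Apostol, Foia\c s and Voiculescu \cite{AFV}: an operator $T$ on $\ell^2(\N)$ is quasitriangular if and only if $\operatorname{ind}(T-\lambda)\ge0$ whenever $T-\lambda$ is semi-Fredholm. The second is due to Herrero \cite{He86}. Let $T$ be quasitriangular, and let $(\lambda_n)$ be a bounded sequence such that
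\begin{itemize}
\item[(a)] $\operatorname{ind}(T-\lambda)>0$ whenever $\lambda$ is a limit point of $(\lambda_n)$ and $T-\lambda$ is semi-Fredholm;
\item[(b)] every open set that meets $\sigma_w(T)$, and whose boundary does not, contains $\lambda_n$ for infinitely many $n$.
\end{itemize}
Then some compact perturbation of $T$ is upper triangular, with diagonal $(\lambda_n)$, in some orthonormal basis. These two results are used only in the next proof.

\begin{theorem}[Compact perturbations on Hilbert space]\label{hilbert}
For an operator $T$ on $\ell^2(\N)$, the following assertions are equivalent:
\begin{enumerate}
\item some compact perturbation of $T$ has property \textup{(HD)};
\item some compact perturbation of $T$ is frequently hypercyclic;
\item some compact perturbation of $T$ is reiteratively hypercyclic;
\item $\sigma_w(T)$ is admissible, and $\operatorname{ind}(T-\lambda)\ge0$ whenever $T-\lambda$ is semi-Fredholm.
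\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(1)\Rightarrow(2)\Rightarrow(3)$. Suppose that $K$ is compact and $T+K$ is reiteratively hypercyclic. Then $\sigma_w(T)=\sigma(T+K)$ is admissible, by \eqref{weyl} and Corollary~\ref{necessary}. The index condition holds because $T+K-\lambda$ has dense range for all $\lambda$. So $(3)\Rightarrow(4)$.

Assume (4). Then $T$ is quasitriangular. Let $(\lambda_n)$ be a dense sequence of distinct points of $\sigma_w(T)\cap\T$. Its limit points lie in $\sigma_w(T)$, where the index cannot be $0$, so (a) holds. Admissibility gives (b). Hence a compact perturbation of $T$ is upper triangular with diagonal $(\lambda_n)$. Since the $\lambda_n$ are distinct, this operator has a total sequence of eigenvectors with these eigenvalues, and Theorem~\ref{perturb} gives (1).
\end{proof}

\section{Examples}

The first two examples show where the boundary in Theorem~\ref{main} lies.

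\begin{example}
The segment $[0,2]$, the circle $\{|z-1|=1/2\}$, the discs $\{|z-1/2|\le1/2\}$ and $\{|z-2|\le1\}$, and every closed convex polygon inscribed in $\T$ are connected, meet $\T$ and have no isolated point. They are spectra of hypercyclic operators on $\ell^2(\N)$ by \cite{Sh09}. Each of them meets $\T$ in a finite set, so none is the spectrum of a reiteratively hypercyclic operator on any Banach space. In particular, the additional hypotheses in \cite{Bei} can be removed.
\end{example}

\begin{example}
Let $\Lambda=\{e^{2\pi i/n}:n\ge1\}$, and let $\Sigma$ be the convex hull of this compact set. It is an inscribed polygon with infinitely many vertices, and $\Sigma\cap\T=\Lambda$. As $\Sigma$ is connected, it is $\Lambda$-admissible. By Proposition~\ref{model}, there is a chaotic operator $T$ on $\ell^2(\N)$ with spectrum $\Sigma$ that is hereditarily frequently hypercyclic and has disjoint frequently hypercyclic powers. Thus the spectrum of a frequently hypercyclic operator can meet $\T$ in nothing more than a convergent sequence and its limit.
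\end{example}

Theorem~\ref{finite} also applies to real spaces. Let $X_G$ be the real Banach space with an unconditional basis constructed by Gowers \cite{Go}. Every operator on $X_G$ is the sum of a diagonal operator and a strictly singular operator \cite{GoMa}. It is shown in \cite[Section 4]{DFGP} that $X_G$ supports no chaotic operator. It is asked there whether $X_G$ supports a frequently hypercyclic operator, and whether some real space with an unconditional basis supports none.

\begin{theorem}
The space $X_G$ supports no reiteratively hypercyclic operator, and hence no frequently hypercyclic operator.
\end{theorem}

\begin{proof}
Suppose that $T$ is reiteratively hypercyclic on $X_G$, and let $T_\C$ be its complexification. Let $\lambda\notin\R$. As observed in \cite{DFGP}, $T_\C-\lambda$ is a strictly singular perturbation of an invertible diagonal operator, so it is Fredholm of index $0$. It has dense range, since the real operator $T^2-2(\operatorname{Re}\lambda)T+|\lambda|^2$ has dense range. So it is invertible, and $\sigma(T_\C)\cap\T\subset\{-1,1\}$. Theorem~\ref{finite}, applied to $T_\C$ and to vectors of $X_G$, gives $T^2=I$. This is absurd.
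\end{proof}

\section{Questions}

We have not proved the converse of the first assertion of Corollary~\ref{existence}. By Theorem~\ref{spaces}, the missing step is to produce a spanning set of unimodular eigenvectors from recurrence alone.

\begin{question}
Does every Banach space that supports a reiteratively hypercyclic operator support a chaotic operator?
\end{question}

By Corollary~\ref{existence}, a positive answer would show that the same spaces support reiteratively hypercyclic and frequently hypercyclic operators, a point raised in \cite{CaMu}.

The necessary condition in Theorem~\ref{main} holds on every complex Banach space, but the proof of Proposition~\ref{model} uses uniformly complemented Euclidean subspaces. It therefore misses two of the spaces considered in \cite{MMP}.

\begin{question}
Is every admissible set the spectrum of a frequently hypercyclic operator on $c_0(\N)$, or on $\ell^1(\N)$?
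\end{question}

\end{document}
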